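\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Latin cubes with forbidden entries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Suppose that some symbols are forbidden in each cell of an $n\times n\times n$
array, that no cell forbids more than $\gamma n$ symbols, and that no symbol is
forbidden more than $\gamma n$ times in a row, column or file. Casselgren,
Markstr\"om and Pham proved that if $\gamma>0$ is a small constant and $n=2^t$,
then some Latin cube of order $n$ has no forbidden entry. We give a short,
self-contained proof with a better constant. We also show that the two lemmas of
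this proof yield the result for every order $n$.

\section{Introduction}

An $n\times n$ array of subsets of $[n]=\{1,\dots,n\}$ can be read as a list of
entries that a Latin square must not use. H\"aggkvist \cite{Haggkvist} conjectured
that, for some $c>0$, such a Latin square exists whenever each set has size at
most $cn$ and each symbol is listed at most $cn$ times in any row or column.
Andr\'en \cite{Andren} proved this when $n$ is a power of $2$, and the general
case was completed by Andr\'en, Casselgren and \"Ohman \cite{ACO}. This note
concerns the same question in three dimensions.

Fixing two coordinates of an $n\times n\times n$ array gives a {\em row},
{\em column} or {\em file}. The array is a {\em Latin cube} of order $n$ if all
its rows, columns and files are permutations of $[n]$. An
{\em $(m,m,m,m)$-cube} of order $n$ is an $n\times n\times n$ array $A$ of
subsets of $[n]$ such that
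\begin{itemize}
\item[(a)] $|A(i,j,k)|\le m$ for all $i,j,k$, and
\item[(b)] no symbol belongs to more than $m$ of the sets in any one row, column
or file.
\end{itemize}
We call $A$ {\em avoidable} if some Latin cube $L$ {\em avoids} it, meaning that
$L(i,j,k)\notin A(i,j,k)$ for all $i,j,k$.

Our main aim is a simple proof of the following theorem. It is due to Casselgren,
Markstr\"om and Pham \cite{CMP}, who obtained it for $t\ge 30$ and
$\gamma=2^{-25}$.

\begin{theorem}\label{main}
Let $\gamma=2^{-12}$, $t\ge 15$ and $m\le\gamma 2^t$. Then every
$(m,m,m,m)$-cube of order $2^t$ is avoidable.
\end{theorem}

We keep the plan of \cite{Andren,ACO,CMP}: permute a highly structured array at
random, and then remove its forbidden entries by disjoint local swaps. In
\cite{CMP} the swaps are chosen greedily, and the procedure is kept going by
controlling the load on fifteen kinds of layers, blocks and smaller sets. Our main
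observation is that this control is not needed. The condition which gives each
forbidden entry many usable swaps also implies that each usable swap meets few
others, so the choice of disjoint swaps is an independent transversal problem in a
graph of small degree. The theorems of Alon \cite{Alon} and Haxell \cite{Haxell}
solve such problems. To keep the proof self-contained we use instead the short
counting induction of Wanless and Wood \cite[Section 3.5]{WW}, which builds on an
idea of Rosenfeld \cite{Rosenfeld}. Moreover, when the symbol is treated as a
fourth coordinate, one estimate for the random permutations replaces the six
conditions verified in \cite{CMP}.

Casselgren and Pham \cite{CP} extended the greedy method to even orders, and
conjectured that no condition on the order is needed. We know of no earlier proof
for odd orders. Since our two lemmas make no use of the Boolean structure, a
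different starting cube is enough to prove the conjecture.

\begin{theorem}\label{all}
There is a constant $\gamma'>0$ such that, for all $n$ and all $m\le\gamma' n$,
every $(m,m,m,m)$-cube of order $n$ is avoidable.
\end{theorem}

Section 2 fixes the notation, and Section 3 contains the proof of
Theorem~\ref{main}. Section 4, which is not needed for that proof, deals with
Theorem~\ref{all}.

\section{Definitions and properties of trades in Latin cubes}

The elements of $[n]^4$ are called {\em points}, and a {\em line} is a set of $n$
points that agree in three given coordinates. We identify an array $A$ with the
set $\{(i,j,k,s):s\in A(i,j,k)\}$. Thus an $(m,m,m,m)$-cube is a set with at most
$m$ points on each line, a Latin cube is a set with exactly one point on each
line, and $L$ avoids $A$ if and only if $L\cap A=\emptyset$. The points of
$L\cap A$ are the {\em conflicts}. A quadruple
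$\sigma=(\sigma_1,\dots,\sigma_4)$ of permutations of $[n]$ acts on points
coordinatewise, and takes Latin cubes to Latin cubes. We replace $[n]$ by another
set of size $n$ when convenient.

\begin{definition}
A {\em trade} in a Latin cube $L$ is a set $Q$ of points such that every line
meeting $Q$ contains exactly two points of $Q$, one of which is in $L$.
\end{definition}

\begin{property}\label{swap}
Two trades in $L$ that intersect have a common point in $L$. If $S$ is a union of
pairwise disjoint trades in $L$, then the symmetric difference $L\triangle S$ is
a Latin cube.
\end{property}

\begin{proof}
If a line meets two trades, then its unique point of $L$ lies in both. This gives
the first statement. It also shows that a line meeting $S$ meets only one of the
trades forming $S$, so on this line the point of $L$ is exchanged for exactly one
other point.
\end{proof}

\begin{definition}
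Let $n=2^t$ and $G=\mathbb{Z}_2^t$. The {\em Boolean Latin cube} is
$$B=\{x\in G^4: x_1+x_2+x_3+x_4=0\}.$$
Its {\em $3$-cubes} are the sets $Q(x,d)=x+\{0,d\}^4$, where $x\in B$ and
$d\in G\setminus\{0\}$.
\end{definition}

\begin{property}\label{cubes}
Every $3$-cube is a trade with eight points in $B$. The $3$-cubes containing a
point $z\in B$ are precisely the $n-1$ sets $Q(z,d)$.
\end{property}

\begin{proof}
A line that meets $Q(x,d)$ does so in two points, with coordinate sums $0$ and
$d$. So $Q(x,d)$ is a trade, and half of its sixteen points are in $B$. As it is
a coset of the subgroup $\{0,d\}^4$, it equals $Q(z,d)$ if it contains $z$.
\end{proof}

\begin{definition}
A set of points is {\em scattered} if, for some $r\in\{1,2,3,4\}$, no two of its
points have the same $r$th coordinate.
\end{definition}

\section{Proof of the main theorem}

The proof consists of two lemmas. The first makes $A$ sparse on many scattered
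sets at once; its calculation is the one made for rows in \cite{CMP}. The second
removes the conflicts.

\begin{lemma}\label{permute}
Let $A$ be an $(m,m,m,m)$-cube of order $n$, let $K$ be a positive integer with
$6m\le K\le n$, and let $\mathcal T$ be a family of fewer than $2^K$ scattered
sets. Then there is a quadruple $\sigma$ of permutations such that each
$T\in\mathcal T$ contains fewer than $K$ points of $\sigma^{-1}(A)$.
\end{lemma}

\begin{proof}
Choose the four permutations independently and uniformly at random. Let
$T\in\mathcal T$ have distinct $r$th coordinates, so that $|T|\le n$, and
condition on the three permutations other than $\sigma_r$. For each $z\in T$, the
point $\sigma(z)$ is now confined to a line, so at most $m$ values of
$\sigma_r(z_r)$ put it in $A$. Hence $K$ given points of $T$ are all mapped into
$A$ with probability at most $m^K(n-K)!/n!$, and
$$\Pr\big(|\sigma(T)\cap A|\ge K\big)\le\binom nK\frac{m^K(n-K)!}{n!}
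=\frac{m^K}{K!}\le\Big(\frac{\mathrm{e}m}{K}\Big)^K\le 2^{-K}.$$
The sum of these probabilities over all $T\in\mathcal T$ is less than $1$.
\end{proof}

\begin{lemma}\label{repair}
Let $L$ be a Latin cube, $A$ a set of points, and $b,D$ positive integers. Let
$\mathcal Q$ be a family of trades in $L$, each having at most $b$ points in $L$.
Suppose that for every $z\in L$,
\begin{itemize}
\item[(a)] at least $(4b+1)D$ members of $\mathcal Q$ contain $z$, and
\item[(b)] at most $D$ of these contain a point of $A\setminus\{z\}$.
\end{itemize}
Then some Latin cube avoids $A$.
\end{lemma}

\begin{proof}
Put $\Delta=bD$. By (a) and (b), for each conflict $x$ we can fix exactly
$4\Delta$ trades $Q\in\mathcal Q$ with $Q\cap A=\{x\}$. Call them the
{\em candidates} for $x$. We claim that
\begin{equation}\label{degree}
\text{a candidate for $x$ meets at most $\Delta$ candidates for other conflicts.}
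\end{equation}
Indeed, let a candidate $Q$ for $x$ meet a candidate $Q'$ for $y\ne x$. By
Property~\ref{swap} they share a point $z\in L$. Since $y\notin Q$, we have
$y\in A\setminus\{z\}$. There are at most $b$ choices of $z\in Q\cap L$, and by
(b) each leaves at most $D$ choices of $Q'$. This proves \eqref{degree}.

A {\em selection} for a set $X$ of conflicts is a choice of pairwise disjoint
candidates, one for each member of $X$. Let $N(X)$ be the number of selections, so
that $N(\emptyset)=1$. We show by induction on $|X|$ that
\begin{equation}\label{growth}
N(X\cup\{x\})\ge 2\Delta\,N(X)\qquad\text{for every conflict $x\notin X$.}
\end{equation}
There are $4\Delta N(X)$ ways to add a candidate $Q$ for $x$ to a selection for
$X$. The result fails to be a selection only if $Q$ meets the candidate $Q'$
chosen for some $y\in X$, which cannot happen if $X=\emptyset$. To specify a
failure, we choose $Q$ in $4\Delta$ ways, then $Q'$ (and with it $y$) in at most
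$\Delta$ ways by \eqref{degree}, and then a selection for $X\setminus\{y\}$ in at
most $N(X)/(2\Delta)$ ways by the induction hypothesis. So there are at most
$2\Delta N(X)$ failures, and \eqref{growth} follows.

By \eqref{growth}, the set of all conflicts has a selection. Let $S$ be the union
of its trades. Then $S\cap A=L\cap A$, so $L\triangle S$ is disjoint from $A$. It
is a Latin cube by Property~\ref{swap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=2^t$ and $K=n/512$, so that $6m\le K$. For $z\in B$ and nonzero
$v\in\{0,1\}^4$, the set
$$T(z,v)=\{z+(v_1d,v_2d,v_3d,v_4d): d\in G\setminus\{0\}\}$$
is scattered. There are at most $15n^3<2^{3t+4}$ such sets, and
$3t+4\le 2^{t-9}=K$ because $t\ge15$. By Lemma~\ref{permute}, for some $\sigma$
each of them contains fewer than $K$ points of $A'=\sigma^{-1}(A)$.

Every point of $Q(z,d)$ other than $z$ lies in one of the fifteen sets $T(z,v)$
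and, given $z$, determines $d$. Hence at most $15K$ of the $n-1$ $3$-cubes through
$z$ contain a point of $A'\setminus\{z\}$. With $b=8$ and $D=15K$ we have
$(4b+1)D=495K\le n-1$. So Property~\ref{cubes} and Lemma~\ref{repair} give a Latin
cube $L'$ that avoids $A'$, and $\sigma(L')$ avoids $A$.
\end{proof}

\section{Latin cubes of arbitrary order}

To prove Theorem~\ref{all} we only need a substitute for $B$, and we build it from
a Latin square. We view a Latin square $M$ of order $n$ as a proper edge coloring
of $K_{n,n}$, in which the edge between row $i$ and column $j$ has color $M(i,j)$.
The edges of two distinct colors $s,s'$ form disjoint cycles, the
{\em $(s,s')$-cycles}. Such a cycle is {\em short} if its length is at most $6$.

For even orders the square below is essentially the one in \cite{CP}, where it is
attributed to H\"aggkvist. For odd orders we use the classical prolongation of a
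group table along transversals (see \cite{DK}).

\begin{lemma}\label{square}
Let $\alpha=10^{-6}$. For every sufficiently large $n$ there is a Latin square of
order $n$ with the following property. If $e$ and $f$ are edges, possibly equal,
of the same color $s$, then for at least $\alpha n$ colors $s'$ the
$(s,s')$-cycles through $e$ and through $f$ are both short.
\end{lemma}

\begin{proof}
For even $n$, take $M(i,j)=i^{-1}j$ in the dihedral group of order $n$. Following
the colors $s$ and $s'$ leads from row $i$ to row $is(s')^{-1}$. If one of $s,s'$
is a rotation and the other a reflection, then $s(s')^{-1}$ has order $2$, so all
$(s,s')$-cycles have length $4$. This gives $n/2$ colors $s'$.

Now let $n$ be odd. Choose $h=3^w$ with $100h\le n<300h$, and an odd integer $c$
such that $u=n-ch$ satisfies $h\le u<3h$. Then $u$ is even, $97<c<300$, and
$h/600<u/(2c)<h/60$. Let $\Gamma=\mathbb{Z}_c\times\mathbb{Z}_3^w$ and
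$H=\{0\}\times\mathbb{Z}_3^w$. Choose disjoint sets $U_0,U_1\subseteq\Gamma$ of
size $u/2$, each spread as evenly as possible over the $c$ cosets of $H$. For
large $n$, each of them has between $h/1000$ and $h/20$ elements in every coset.
Put $U=U_0\cup U_1$.

We index the rows, columns and colors by $\Gamma\cup\{\infty_a:a\in U\}$. For
$i,j\in\Gamma$ and $a\in U$, set
$$M(i,j)=\begin{cases} i+j&\text{if } j-i\notin U,\\
\infty_{j-i}&\text{if } j-i\in U,\end{cases}
\qquad M(i,\infty_a)=2i+a,\qquad M(\infty_a,j)=2j-a.$$
Fill the remaining $u\times u$ corner with the dihedral square of order $u$, using
the colors $\infty_a$ with $a\in U_0$ for the rotations and those with $a\in U_1$
for the reflections. Since doubling is a bijection of $\Gamma$, the array $M$ is a
Latin square.

Suppose first that $s=\infty_a$. Let $s'=\infty_{a'}$, where $a'\in a+H$ belongs
to whichever of $U_0,U_1$ does not contain $a$. There are at least
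$h/1000\ge\alpha n$ such colors. The $(s,s')$-cycles in the corner have length $4$.
The others lead in two steps from row $i$ to row $i+a-a'$, and so have length $6$.

Suppose next that $s\in\Gamma$. For $a\in\Gamma$, define $i,j$ by $i+j=s$ and
$j-i=a$. The edges of color $s$ are the edges $(i,j)$ for $a\notin U$, and the
edges $(i,\infty_a)$ and $(\infty_a,j)$ for $a\in U$. Call $a$ the {\em type} of
the edge. Let $d\in H\setminus\{0\}$ satisfy $a+d,a-d\notin U$, and recall that
$3d=0$. Then the $(s,s+d)$-cycle through an edge of type $a$ is short:
\begin{itemize}
\item If $a\notin U$, then the rows $i+\{0,\pm d\}$ and the columns
$j+\{0,\pm d\}$ form a Latin subsquare on the colors $s+\{0,\pm d\}$, and the
cycle stays inside it.
\item If $a\in U$, then the cycle has length $4$, because
\begin{align*}
M(i,\infty_a)&=M(i-d,j+d)=s, & M(i-d,\infty_a)&=M(i,j+d)=s+d,\\
M(\infty_a,j)&=M(i+d,j-d)=s, & M(\infty_a,j-d)&=M(i+d,j)=s+d.
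\end{align*}
\end{itemize}
Every coset of $H$ contains at most $h/10$ elements of $U$, so the types of $e$
and $f$ together exclude at most $4h/10$ values of $d$. At least
$h-1-4h/10\ge\alpha n$ values remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $n$ be large and let $M$ be given by Lemma~\ref{square}. Regard a point
$(x_1,x_2,x_3,x_4)$ as the pair of edges $e=(x_1,x_2)$ and $f=(x_3,x_4)$. Along a
line, one of the two edges is fixed and the other runs through the edges at a
vertex. Hence
$$L=\{(e,f):M(e)=M(f)\}$$
is a Latin cube. Moreover, if $C$ and $C'$ are the edge sets of short
$(s,s')$-cycles, possibly equal, then $C\times C'$ is a trade with at most $18$
points in $L$. Let $\mathcal Q$ be the family of these trades.

Fix $z=(e,f)\in L$ and let $s=M(e)$. The point $z$ lies in at least $\alpha n$
members of $\mathcal Q$, and each of them is determined by its second color $s'$.
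For $s'\ne s$, write the $(s,s')$-cycle through $e$ as
$\dots,v_{-1},v_0,v_1,v_2,\dots$, where $v_0$ is the row and $v_1$ the column of
$e$, and let $e_p=v_pv_{p+1}$. Define edges $f_q$ from $f$ in the same way. If
both cycles are short, their product consists of the points $(e_p,f_q)$ with
$-2\le p,q\le 3$.

Each of the vertices $v_{-1},v_2,v_3$ determines $s'$, since $v_{-1}v_0$ and
$v_1v_2$ have color $s'$, and $v_2$ is the neighbor of $v_3$ in color $s$. Each of
the edges $e_{-2},e_{-1},e_1,e_2,e_3$ has one of these vertices as an end, and the
same reasoning applies to $f$. So for each of the $35$ pairs $(p,q)\ne(0,0)$, some
fixed coordinate of $(e_p,f_q)$ determines $s'$. As $s'$ varies, these points
therefore form a scattered set $T(z,p,q)$, with a different point for each $s'$.

Let $K=\lfloor\alpha n/2555\rfloor$ and $m\le K/6$. Since $35n^3<2^K$ for large
$n$, Lemma~\ref{permute} gives $\sigma$ such that every $T(z,p,q)$ contains fewer
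than $K$ points of $\sigma^{-1}(A)$. Now Lemma~\ref{repair} applies to
$\sigma^{-1}(A)$ with $b=18$ and $D=35K$, because $(4b+1)D=2555K\le\alpha n$. Thus
$A$ is avoidable.

This proves the theorem with $\gamma'=\alpha/20000$ for all $n$ greater than some
$n_0$. If we also require $\gamma'<1/n_0$, then for $n\le n_0$ the set $A$ is
empty, and any Latin cube of order $n$ avoids it.
\end{proof}

\end{document}
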